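\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A short proof that 3-coloring is polynomial\\ on $(2P_4,C_5)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek, Klimo\v sov\'a, Masa\v r\'ik, Novotn\'a and Pokorn\'a proved that 3-coloring is solvable in polynomial time on graphs with no induced $2P_4$ or $C_5$. We give a short proof. The algorithm guesses at most three vertices and a constant number of colors, and then reduces to 2-SAT. The reduction rules and the structural case analysis of the original proof are replaced by a Helly-type lemma on extending precolorings of $P_4$-free graphs.
\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and $2P_4$ is the disjoint union of two four-vertex paths. The 3-coloring problem is solvable in polynomial time on $P_7$-free graphs~\cite{BCMSSZ} and on $(P_6+rP_3)$-free graphs for fixed $r$~\cite{CHSZ}. It is solvable in quasi-polynomial time on $P_t$-free graphs for fixed $t$~\cite{PPR}; see~\cite{Rz} for a recent overview. As far as we know, no polynomial algorithm is known for all $2P_4$-free graphs. We reprove the following result.

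\begin{theorem}[Jel\'inek, Klimo\v sov\'a, Masa\v r\'ik, Novotn\'a and Pokorn\'a~\cite{JKMNP}]
The 3-coloring problem is solvable in polynomial time on $(2P_4,C_5)$-free graphs.
\end{theorem}

The proof in~\cite{JKMNP} is the only earlier one we know of. It uses seven basic reduction rules, two further graph operations (cut reduction and neighborhood collapse), repeated rounds of branching, and a long case analysis of the components that remain.

We keep its starting point: dispose of the perfect graphs, precolor an odd hole, and classify the other vertices by their neighbors on the hole. The idea of branching along an ordering of nested neighborhoods also comes from~\cite{JKMNP}, and Lemmas~\ref{lem:dom} and~\ref{lem:nested} are variants of observations made there. Two things are new.
\begin{itemize}
\item \emph{Pairs suffice} (Lemma~\ref{lem:pairs}). In a $P_4$-free graph with lists, consider a set of vertices whose lists all miss the same color. A precoloring of this set extends as soon as its restriction to each pair does. This gives a 2-SAT formula directly. It replaces both graph operations and the whole structural analysis that follows Lemma~2.6 in the arXiv version of~\cite{JKMNP}.
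\item \emph{One guessed vertex per color} (Section~\ref{sec:alg}). We compare vertices by the components they touch, and use the fact that any two lists of size two intersect. Then a single round of guessing is enough, and the same algorithm handles holes of length 7 and~9.
\end{itemize}
The only reduction rule we need is that a colored vertex forbids its color on its neighbors. The algorithm takes $O(n^7)$ time after an initial brute-force search that takes $O(n^9)$ time. We use no result of~\cite{JKMNP}, only the three classical facts below. The original proof also relies on 2-SAT, on the structure of $P_4$-free graphs, and on the strong perfect graph theorem.

\section{Preliminaries}

Each vertex $v$ has a \emph{list} $L(v)\subseteq\{1,2,3\}$. An \emph{$L$-coloring} is a proper coloring that gives every vertex a color from its list. A set $S$ \emph{dominates} a set $T$ if every vertex of $T\setminus S$ has a neighbor in $S$. An \emph{odd hole} is an induced cycle of odd length at least five.

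\begin{fact}[\cite{APT,Edwards}]\label{f:sat}
If all lists have size at most two, then $L$-colorability is an instance of 2-SAT, with one variable per vertex, and can be decided in $O(n^2)$ time. This remains true if we also forbid given colorings of given sets of at most two vertices.
\end{fact}

\begin{fact}[\cite{Seinsche}]\label{f:join}
The vertex set of a connected $P_4$-free graph with at least two vertices can be partitioned into two nonempty sets with all possible edges between them.
\end{fact}

Taking one vertex from each part, we see that every connected $P_4$-free graph is dominated by at most two vertices. So $L$-colorability of a $P_4$-free graph can be decided in $O(n^2)$ time: in each component, try all colorings of such a dominating set and apply Fact~\ref{f:sat}.

\begin{fact}[Tucker~\cite{Tucker}]\label{f:tucker}
A $(K_4,\overline{C_7})$-free graph with no odd hole is 3-colorable.
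\end{fact}

This is the $K_4$-free case of the strong perfect graph theorem~\cite{CRST}, since $\overline{C_5}=C_5$ and $\overline{C_k}$ contains $K_4$ for $k\ge 9$.

\section{Pairs suffice}

\begin{lemma}\label{lem:pairs}
Let $H$ be a $P_4$-free graph with lists $L$. Let $X\subseteq V(H)$ satisfy $L(x)\subseteq\{1,2\}$ for all $x\in X$, and let $g\colon X\to\{1,2\}$. Suppose that for every $Y\subseteq X$ with $|Y|\le2$, some $L$-coloring of $H$ agrees with $g$ on $Y$. Then $g$ extends to an $L$-coloring of $H$.
\end{lemma}

In constraint satisfaction, this kind of property is called 2-decomposability~\cite{JCC}.

\begin{proof}
Components can be treated separately, so we may assume that $H$ is connected and $|X|\ge3$. Let $P,Q$ be the two parts given by Fact~\ref{f:join}, named so that $X$ meets $P$.

Call $Z\subseteq V(H)$ \emph{rigid} if $H[Z]$ is connected and every $L$-coloring of $H$ uses at most two colors on $Z$. In every $L$-coloring, two vertices of a rigid set $Z$ have the same color exactly when their distance in $H[Z]$ is even. Hence for $x,y\in X\cap Z$ the color of $x$ determines the color of $y$, as both lie in $\{1,2\}$. Since some $L$-coloring agrees with $g$ on $\{x,y\}$, we obtain:
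\begin{itemize}
\item[$(*)$] If $Z$ is rigid, then an $L$-coloring that agrees with $g$ at one vertex of $X\cap Z$ agrees with $g$ on all of $X\cap Z$.
\end{itemize}
If $X$ also meets $Q$, then $X$ itself is rigid and we are done. So assume $X\subseteq P$.

For each $x\in X$, choose an $L$-coloring $f_x$ that agrees with $g$ at $x$ and, if $g$ is not constant, also at a vertex where $g$ takes its other value. If some $f_x$ is constant on $X$, then $g$ is constant too, and $f_x$ extends $g$.

Otherwise every $f_x$ uses both 1 and 2 on $P$, and so gives color 3 to all of $Q$. Color $Q$ with 3. Color each component $Z$ of $H[P]$ as $f_x$ does, for some $x\in X\cap Z$ (or any $x\in X$, if $X\cap Z=\emptyset$). This is an $L$-coloring of $H$. Each such $Z$ is rigid, because a vertex of $Q$ is adjacent to all of it. By $(*)$, the coloring extends $g$.
\end{proof}

To \emph{propagate} lists is to repeat the following as long as possible: if $uv$ is an edge with $L(u)=\{c\}$ and $c\in L(v)$, delete $c$ from $L(v)$. This does not change the set of $L$-colorings.

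\begin{lemma}\label{lem:solve}
Suppose we are given a graph $G$ with nonempty propagated lists $L$, and a set $U\subseteq V(G)$ that contains all vertices with lists of size three. Let
\[
X=\{x\in V(G)\setminus U:\ |L(x)|=2\text{ and $x$ has a neighbor in }U\}.
\]
If $G[U\cup X]$ is $P_4$-free and some color is missing from all lists on $X$, then $L$-colorability of $G$ can be decided in $O(n^4)$ time.
\end{lemma}

\begin{proof}
Say the missing color is 3, and put $H=G[U\cup X]$. For each $Y\subseteq X$ with $|Y|\le 2$ and each map $Y\to\{1,2\}$, test whether the map extends to an $L$-coloring of $H$, and forbid it if not. These are $O(n^2)$ list-coloring tests on a $P_4$-free graph. Then use Fact~\ref{f:sat} to look for an $L$-coloring $g$ of $G-U$ that extends no forbidden map.

Every $L$-coloring of $G$ restricts to such a $g$. Conversely, given $g$, Lemma~\ref{lem:pairs} extends $g|_X$ to $H$, and together the two colorings color all of $G$. An edge that lies in neither $G-U$ nor $H$ has an end with a one-element list. Its ends therefore get different colors, because the lists are propagated.
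\end{proof}

\section{Around a shortest odd hole}

Let $G$ be $(2P_4,C_5)$-free. If $G$ has an induced $K_4$ or $\overline{C_7}$, it is not 3-colorable. Otherwise, if it has no odd hole, it is 3-colorable by Fact~\ref{f:tucker}. Every odd hole of $G$ has length 7 or 9, since longer ones contain $2P_4$. So by brute force, in $O(n^9)$ time, we either decide the problem or find a shortest odd hole $C=v_0v_1\dots v_{k-1}$, where $k\in\{7,9\}$. Indices are taken modulo~$k$.

Classify the vertices outside $C$ by their neighbors on $C$:
\begin{center}
\begin{tabular}{ll}
$D$: no neighbor; & $R_i$: exactly $v_i$;\\
$F$: two consecutive vertices, and possibly others;\qquad\mbox{} & $A_i$: exactly $v_{i-1}$ and $v_{i+1}$.
\end{tabular}
\end{center}
There are no other cases. Indeed, suppose $x$ has at least two neighbors on $C$, no two consecutive. They cut $C$ into paths of length at least two, one of which has odd length $\ell$. This path and $x$ form an odd hole of length $\ell+2$. By the minimality of $C$ we have $\ell=k-2$, so $x$ lies in some~$A_i$.

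Put $A=\bigcup_i A_i$. For $Y\subseteq V(G)\setminus D$, let $D(Y)$ be the union of the vertex sets of those components of $G[D]$ that contain a neighbor of a vertex of $Y$. Write $D(x)$ for $D(\{x\})$.

\begin{lemma}\label{lem:dom}
For every $i$, the graph $G[D\cup A_i]$ is $P_4$-free. Each set $D(R_i)$, and each set $D(x)$ with $x\in A$, is dominated by at most two vertices of $G$.
\end{lemma}

\begin{proof}
No vertex of $D\cup A_i\cup R_i\cup\{v_i\}$ lies on or has a neighbor on the induced path $v_{i+2}v_{i+3}v_{i+4}v_{i+5}$. So this set induces a $P_4$-free graph. Its subsets $\{v_i\}\cup R_i\cup D(R_i)$ and $\{x\}\cup D(x)$, for $x\in A_i$, induce connected graphs, so each is dominated by at most two vertices.
\end{proof}

\begin{lemma}\label{lem:nested}
If $x\in A_i$ and $y\in A_j$ are nonadjacent and $i\ne j$, then one of $D(x)$ and $D(y)$ contains the other.
\end{lemma}

\begin{proof}
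Suppose not. Then $x$ has a neighbor $x'\in D(x)\setminus D(y)$, and $y$ has a neighbor $y'\in D(y)\setminus D(x)$. The vertices $x'$ and $y'$ lie in different components of $G[D]$, so there is no edge between $\{x,x'\}$ and $\{y,y'\}$. By rotating the indices and possibly swapping $x$ and $y$, we may assume that $i=0$ and $1\le j<k/2$.

If $k=9$, then $x'xv_1v_2$ and $v_4v_5v_6v_7$ form an induced $2P_4$. If $k=7$, then $x$ has exactly one neighbor in $\{v_5,v_6\}$ and none in $\{v_2,v_3\}$. As $j\in\{1,2,3\}$, the vertex $y$ has exactly one neighbor in $\{v_2,v_3\}$ and none in $\{v_5,v_6\}$. So $\{x',x,v_5,v_6\}\cup\{y',y,v_2,v_3\}$ induces a $2P_4$. Both cases are contradictions.
\end{proof}

\section{The algorithm}\label{sec:alg}

Fix an ordering of $A$ in which $|D(x)|$ is nonincreasing. We will guess the first vertex of each color in this ordering. Here ``guess'' means that all possibilities are tried.

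\begin{enumerate}
\item For each color $c$, guess a \emph{leader} $z_c\in A$, or guess that $c$ has no leader.
\item Let $U$ be what remains of $D$ after removing all the sets $D(R_i)$ and $D(z_c)$. Let $S$ consist of $V(C)$, the leaders, and, for each removed set, at most two vertices that dominate it (Lemma~\ref{lem:dom}). Thus $|S|\le 9+3+2\cdot12=36$.
\item Guess a map $\psi\colon S\to\{1,2,3\}$ with $\psi(z_c)=c$ for each leader $z_c$. Give each $s\in S$ the list $\{\psi(s)\}$, and every other vertex the list $\{1,2,3\}$.
\item For each color $c$, delete $c$ from the lists of the vertices of $A$ that precede $z_c$, or of all vertices of $A$ if $c$ has no leader. Propagate, and discard the guess if some list is empty.
\item Decide $L$-colorability for the resulting lists $L$, using Lemma~\ref{lem:solve} with the set $U$.
\end{enumerate}
Answer ``yes'' if and only if some guess gives an $L$-coloring.

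A ``yes'' is clearly correct. Conversely, let $\varphi$ be a 3-coloring of $G$. Take $z_c$ to be the first vertex of $A$ with color $c$, if there is one, and take $\psi=\varphi|_S$. For this guess, $\varphi$ is an $L$-coloring. There are $O(n^3)$ guesses, and each takes $O(n^4)$ time.

It remains to check that Lemma~\ref{lem:solve} applies in Step~5. The set $S$ dominates $V(G)\setminus U$, so all lists outside $U$ have size at most two. Define $X$ as in Lemma~\ref{lem:solve}, and let $x\in X$. Then:
\begin{itemize}
\item $x\notin V(C)\cup F$, since these vertices have one-element lists;
\item $x\notin D$, since $U$ is a union of components of $G[D]$;
\item $x\notin R_i$ for each $i$, since $U$ is disjoint from $D(R_i)$.
\end{itemize}
Hence $x\in A$.

Let $c\in L(x)$. By Step~4, the leader $z_c$ exists, precedes $x$, and is not adjacent to $x$. In particular $|D(x)|\le|D(z_c)|$. But $D(x)\not\subseteq D(z_c)$, because $D(x)$ meets $U$ and $D(z_c)$ does not. So neither set contains the other. By Lemma~\ref{lem:nested}, \emph{$x$ lies in the same class $A_i$ as the leader of each color in its list.}

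Any two vertices of $X$ have a common color in their lists, since these are two-element subsets of $\{1,2,3\}$. Therefore $X\subseteq A_i$ for a single $i$. Now $G[U\cup X]$ is $P_4$-free by Lemma~\ref{lem:dom}, and the color $\psi(v_{i+1})$ is missing from all lists on $X$. So Lemma~\ref{lem:solve} applies, and the theorem is proved.\qed

\medskip
\noindent\emph{Remark.} When $G$ has an odd hole, the algorithm also produces a 3-coloring if one exists. A 3-colorable graph with no odd hole is perfect, and can be colored in polynomial time by~\cite{GLS}.

\begin{thebibliography}{99}\small

\bibitem{APT} B.~Aspvall, M.~F.~Plass and R.~E.~Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, \emph{Inform. Process. Lett.} 8 (1979), 121--123.

\bibitem{BCMSSZ} F.~Bonomo, M.~Chudnovsky, P.~Maceli, O.~Schaudt, M.~Stein and M.~Zhong, Three-coloring and list three-coloring of graphs without induced paths on seven vertices, \emph{Combinatorica} 38 (2018), 779--801.

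\bibitem{CHSZ} M.~Chudnovsky, S.~Huang, S.~Spirkl and M.~Zhong, List 3-coloring graphs with no induced $P_6+rP_3$, \emph{Algorithmica} 83 (2021), 216--251.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas, The strong perfect graph theorem, \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{Edwards} K.~Edwards, The complexity of colouring problems on dense graphs, \emph{Theoret. Comput. Sci.} 43 (1986), 337--343.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, Polynomial algorithms for perfect graphs, \emph{Ann. Discrete Math.} 21 (1984), 325--356.

\bibitem{JCC} P.~Jeavons, D.~Cohen and M.~C.~Cooper, Constraints, consistency and closure, \emph{Artificial Intelligence} 101 (1998), 251--265.

\bibitem{JKMNP} V.~Jel\'inek, T.~Klimo\v sov\'a, T.~Masa\v r\'ik, J.~Novotn\'a and A.~Pokorn\'a, On 3-coloring of $(2P_4,C_5)$-free graphs, in \emph{WG 2021}, LNCS 12911, 388--401. Full version: arXiv:2011.06173.

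\bibitem{PPR} M.~Pilipczuk, M.~Pilipczuk and P.~Rz\c{a}\.zewski, Quasi-polynomial-time algorithm for independent set in $P_t$-free graphs via shrinking the space of induced paths, in \emph{SOSA 2021}, 204--209.

\bibitem{Rz} P.~Rz\c{a}\.zewski, Parameterized complexity of $k$-Coloring in graphs with no long induced paths, arXiv:2608.17835 (2026).

\bibitem{Seinsche} D.~Seinsche, On a property of the class of $n$-colorable graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 191--193.

\bibitem{Tucker} A.~Tucker, Critical perfect graphs and perfect 3-chromatic graphs, \emph{J. Combin. Theory Ser. B} 23 (1977), 143--149. See also: The validity of the perfect graph conjecture for $K_4$-free graphs, \emph{North-Holland Math. Stud.} 88 (1984), 149--157.

\end{thebibliography}

\end{document}
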